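\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\dC}{\widehat{\mathcal{C}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\uq}{\underline{q}}
\newcommand{\uw}{\underline{w}}
\newcommand{\dd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\trace}{trace}

\title{Pigouvian Leverage with General Demand and Large Reforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
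A risk-averse planner uses noisy, budget-balanced taxes and subsidies to raise consumer surplus in a differentiated oligopoly. Galeotti, Golub, Goyal, Talam\`as and Tamuz expressed her gain, the \emph{Pigouvian leverage}, through the variance of the eigenvalues of the demand system, assuming locally linear demand and letting risk aversion tend to infinity. We remove each restriction. For small reforms we find the leverage under any smooth demand and any basis of tax instruments. For linear demand we characterize the optimal policy at every level of risk aversion. We show that the eigenvalue formula is a sharp bound for reforms of every size, under a condition on the noise that is necessary and sufficient. We also find the best possible bounds on the proportional gain. With linear demand it is at most $N^2/(4N+4)$ for $N$ goods, and at most $1/8$ for substitutes. With nonlinear demand, the range of tax incidence gives a sharp bound for substitutes but no bound in general.
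\end{abstract}

\maketitle

\section{Introduction}

A government that taxes some oligopolists and subsidizes others can help consumers without spending anything, because different taxes reach consumers at different rates. How much can it achieve? \citet{GGGTT21}, henceforth GGGTT, study this question for $N$ firms competing in prices. Their planner balances the budget in expectation, implements her policy with noise, and has risk aversion $a$. Their main theorem states that, if demand is linear near the status quo, then $a$ times the gain in consumer surplus converges as $a\to\infty$ to
\begin{equation}\label{eq:Lsigma}
L_\sigma=N\,\frac{\var[\bm\sigma]}{4+\var[\bm\sigma]}.
\end{equation}
Here $\var[\bm\sigma]$ is the variance of the eigenvalues of the normalized matrix of demand derivatives, whose eigenvectors are called \emph{eigenbundles}. The limit measures the \emph{Pigouvian leverage} of the market.

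That theorem leaves out demand curvature, which is a main determinant of pass-through. It also says nothing about a planner with moderate risk aversion, whose reform need not be small. This paper treats both.

First, we solve the small-reform problem for any smooth demand and any basis of tax instruments (Theorem \ref{thm:small}). The leverage is determined by the dispersion of the instruments' \emph{yields}, the revenue each raises per dollar of consumer loss. Formula \eqref{eq:Lsigma} is the case of zero curvature and eigenbundle instruments. The general result also corrects the original statement. GGGTT specify noise that is independent across products, but the variance formula in their proof is the one for noise that is independent across eigenbundles. Under the first specification, \eqref{eq:Lsigma} fails at almost every status quo unless the goods are independent. Under the second, it holds at almost every status quo.

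Second, with linear demand and eigenbundle instruments, we cover the whole range $a\ge0$ (Theorem \ref{thm:all}). The optimal policy is unique, and it taxes exactly the eigenbundles whose pass-through is below a threshold. Moreover, $L_\sigma$ bounds the trade-off between gain and risk for every balanced reform, however large. These results hold for all symmetric noise that never reverses the sign of a tax, and we identify exactly the noise distributions for which the bound holds.

Third, we ask by what factor any balanced policy can raise consumer surplus. With linear demand we give sharp answers in terms of the extreme eigenvalues and in terms of $N$ (Theorem \ref{thm:ratio}). The signs of the demand interactions, which do not enter \eqref{eq:Lsigma}, are decisive here. With substitutes the gain is at most $12.5\%$, while with complements surplus can be multiplied by about $N/4$. With nonlinear demand, we give a sharp bound in terms of the range of tax incidence for a class of markets that includes logit competition, and we show that no such bound holds for all markets (Theorem \ref{thm:nonlinear}).

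\subsection{Related literature}

The model, the eigenbundles, and the notion of leverage are due to GGGTT, who build on \citet{GGG20}. Their Theorem 1 treats the limit $a\to\infty$, and their Proposition 2 gives the optimal policy for linear demand without noise. These are the two endpoints of our Theorem \ref{thm:all}. The successor paper, \citet{GGGTT24}, describes the first-order changes in surplus that an informed planner can implement, designs interventions from noisy estimates of demand, and discusses nonlinear demand in that setting. It evaluates interventions by their first derivatives. To our knowledge, the leverage theorem has not previously been extended to curved demand or to finite risk aversion, and the global bounds below are new.

The pass-through matrix for general demand is standard; see \citet{WF13}, \citet{AF22} and \citet{Koh26}. Integrating local incidence to compare levels of surplus, as we do in Theorem \ref{thm:nonlinear}, is one of the principles of \citet{WF13}. Comparing instruments by their welfare cost per unit of revenue is the basic idea of the theory of tax reform \citep{Feld76,AS84}. The limit problem in Theorem \ref{thm:small} is a portfolio problem in the sense of \citet{Mark52}, a view of policy under multiplicative uncertainty that goes back to \citet{Brain67}. The first constant in Theorem \ref{thm:ratio} is the one in the inequality of \citet{Kant48}, although our proof is direct.

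\section{Pass-through and tax instruments}\label{sec:model}

\subsection{Market structure}

There are $N\ge2$ goods. Firm $i$ produces good $i$ at constant marginal cost $c_i$, pays a per-unit tax $\tau_i$, and chooses its price $p_i$. A consumer with concave utility $\mathcal V$, normalized by $\mathcal V(\bm0)=0$, demands the bundle $\bm q(\bm p)$ that maximizes $\mathcal V(\bm q)-\dd{\bm p}{\bm q}$. The maximized value is consumer surplus. We write $\CS(\bm\tau)$ for equilibrium consumer surplus and $R(\bm\tau)=\dd{\bm\tau}{\bm q}$ for equilibrium revenue. A superscript $0$ marks the status quo $\bm\tau=\bm0$, and $\dC=\CS-\CS^0$.

\subsection{Equilibrium and pass-through}

An interior equilibrium satisfies
\begin{equation}\label{eq:foc}
c_i+\tau_i=p_i+\frac{q_i(\bm p)}{\partial q_i(\bm p)/\partial p_i}\qquad\text{for all }i.
\end{equation}
The \emph{spillover matrix} $\bm D$ has entries $D_{ij}=\partial q_i(\bm p^0)/\partial p_j$. It is symmetric and negative semidefinite. We take own-price slopes to be negative and, like GGGTT, choose units so that $D_{ii}=-1$. The eigenvalues $\sigma_\ell$ of $\bm D$ then have mean $-1$ and variance $\var[\bm\sigma]=\frac1N\sum_{i\ne j}D_{ij}^2$. The Jacobian of the right side of \eqref{eq:foc} at $\bm p^0$ is
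\[
\bm J=\bm I-\bm D-\bm K,\qquad\text{where}\quad K_{ij}=q_i^0\,\frac{\partial^2q_i(\bm p^0)}{\partial p_i\,\partial p_j}.
\]
Locally linear demand has $\bm K=\bm0$. We assume only the following.

\begin{assumption}\label{ass}
Demand is three times continuously differentiable near $\bm p^0$, all $q_i^0$ are positive, and $\bm J$ is invertible. For taxes near zero, the equilibrium played is the solution of \eqref{eq:foc} near $\bm p^0$.
\end{assumption}

\subsection{Instruments and their yields}

The planner's \emph{instruments} are tax profiles $\bm b^1,\dots,\bm b^N$ forming a basis of $\mathbb R^N$. \emph{Product instruments} are the coordinate vectors. \emph{Eigenbundle instruments} are a basis of real eigenvectors of $\bm J$, when one exists. If $\bm K=\bm0$ we take these to be orthonormal eigenvectors $\bm u^\ell$ of $\bm D$. Define
\[
\uq_\ell=\dd{\bm q^0}{\bm b^\ell},\qquad \uw_\ell=\dd{\bm q^0}{\bm J^{-1}\bm b^\ell},\qquad \mu_\ell=\uq_\ell/\uw_\ell .
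\]
We call $\mu_\ell$ the \emph{yield} of instrument $\ell$. It is defined when $\uw_\ell\neq0$.

\begin{prop}\label{prop:first}
The functions $\CS$ and $R$ are twice continuously differentiable near $\bm0$. Their derivatives at $\bm0$ in the direction $\bm b^\ell$ are $-\uw_\ell$ and $\uq_\ell$. If $\bm b^\ell$ is an eigenvector of $\bm J$ and $\uq_\ell\ne0$, then $\mu_\ell$ is its eigenvalue.
\end{prop}

\begin{proof}
By the implicit function theorem, prices are twice continuously differentiable in $\bm\tau$, with Jacobian $\bm J^{-1}$ at $\bm0$. By the envelope theorem, the gradient of consumer surplus in prices is $-\bm q$. The claims follow from the chain rule and the definitions.
\end{proof}

For an eigenbundle, $\lambda_\ell=1/\mu_\ell$ is its \emph{price pass-through}.

\section{Pigouvian intervention: small reforms with general demand}\label{sec:small}

The planner chooses targets $\bm x\in\mathbb R^N$, and the tax implemented is
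\[
\bm\tau=\sum_\ell x_\ell\,\eta_\ell\,\bm b^\ell .
\]
The shocks $\eta_\ell$ are independent copies of a bounded random variable $\eta$ with mean $1$ and variance $\nu^2>0$. Her problem is
\begin{equation}\tag{$\mathrm T(a)$}\label{eq:T}
\max_{\bm x}\ \W=\E[\dC]-\frac a2\Var[\dC]\qquad\text{subject to}\quad\E[R]=0 .
\end{equation}
Assumption \ref{ass} says nothing about distant policies, so in this section the targets are confined to a fixed neighborhood of zero. Define
\begin{equation}\label{eq:zL}
z_\infty=\frac{\sum_\ell\mu_\ell}{\sum_\ell\mu_\ell^2},\qquad
L=\sum_\ell(z_\infty\mu_\ell-1)^2=N-\frac{(\sum_\ell\mu_\ell)^2}{\sum_\ell\mu_\ell^2}.
\end{equation}
The denominators are positive because $\bm q^0\neq\bm0$.

\begin{thm}\label{thm:small}
Suppose $\uw_\ell\ne0$ for all $\ell$, and fix a sufficiently small $\varepsilon>0$. For all large $a$, problem \eqref{eq:T} restricted to $\|\bm x\|\le\varepsilon$ has a unique solution. The shadow price of the budget is $z_\infty+O(1/a)$, and
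\[
a\nu^2\,\uw_\ell\,x_\ell=z_\infty\mu_\ell-1+O(1/a),\qquad a\nu^2\,\E[\dC]=L+O(1/a).
\]
\end{thm}

Appendix \ref{app:small} contains the proofs for this section. The leverage $L$ is zero exactly when all yields are equal. For eigenbundles, Proposition \ref{prop:first} turns the sums in \eqref{eq:zL} into traces.

\begin{cor}\label{cor:spectral}
With eigenbundle instruments and all $\uq_\ell\ne0$,
\[
L=N-\frac{(\trace\bm J)^2}{\trace(\bm J^2)}
=N-\frac{\big(\sum_i(2-K_{ii})\big)^2}{\sum_i(2-K_{ii})^2+\sum_{i\ne j}(D_{ij}+K_{ij})(D_{ij}+K_{ji})}.
\]
If $\bm K=\bm0$, then $L=L_\sigma$, $z_\infty=2/(4+\var[\bm\sigma])$, and $a\nu^2\uq_\ell x_\ell\to(z_\infty-\lambda_\ell)(1-\sigma_\ell)^2$.
\end{cor}

With $\nu=1$, the last sentence gives the formulas of GGGTT's Theorem 1.\footnote{Their statement prints $(1+\sigma_\ell)^2$. The formula in their appendix agrees with ours.} The next result shows that those formulas require eigenbundle instruments.

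\begin{prop}\label{prop:basis}
Fix $\bm D$ and let $\bm K=\bm0$.
\begin{enumerate}
\item[(a)] Fix instruments that are not all eigenvectors of $\bm D$. Then $L\ne L_\sigma$ for almost every $\bm q^0$. This applies to product instruments whenever $\bm D\ne-\bm I$.
\item[(b)] Suppose $D_{ij}\ge0$ for all $i\neq j$ and the network of nonzero entries is connected. With product instruments, the range of $L$ over positive $\bm q^0$ is $[0,N-1)$.
\end{enumerate}
\end{prop}

\begin{example}\label{ex:duo}
Take a linear duopoly with $D_{12}=1/2$, so that $L_\sigma=2/17$, and use product instruments. If $\bm q^0=(7,2)$, the yields are $(7/4,1)$ and $L=9/65$. If $\bm q^0=(1,1)$, then $L=0$. In the second case no balanced policy helps consumers, whatever its size and whatever the noise: take $z=2/3$ in inequality \eqref{eq:dual} below. So the condition $\uq_\ell\ne0$ cannot be dropped from Corollary \ref{cor:spectral}.
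\end{example}

\begin{example}\label{ex:logit}
With logit demand, $q_i=e^{v_i-p_i}/(1+\sum_je^{v_j-p_j})$, the markup is $1/(1-q_i)$ and $\CS=-\log(1-\sum_jq_j)$. Let $H_i=1+q_i/(1-q_i)^2$. Differentiating the equilibrium conditions gives
\[
dq_i=-\frac{q_i}{H_i}(d\tau_i+d\CS),\qquad
d\CS=-\frac{\sum_i(q_i/H_i)\,d\tau_i}{1-\sum_jq_j+\sum_jq_j/H_j}.
\]
The yields of the product instruments are therefore proportional to the $H_i$. The planner taxes large firms and subsidizes small ones. Her leverage, $L=N-(\sum_iH_i)^2/\sum_iH_i^2$, can be computed from market shares alone.
\end{example}

The proof of Theorem \ref{thm:small} uses the market only through Proposition \ref{prop:first}. It therefore applies also to multiproduct firms or quantity competition, provided equilibrium prices are twice continuously differentiable in taxes and $\bm J^{-1}$ is replaced by their Jacobian.

\section{Global Pigouvian policy: linear demand}\label{sec:linear}

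Now let $\mathcal V(\bm q)=\bm\beta^\tr\bm q-\frac12\bm q^\tr\bm B\bm q$ with $\bm B$ positive definite, so that $\bm D=-\bm B^{-1}$. As in the global problem of GGGTT, the linear demand formula is used at all prices, and policies may have any size. Throughout this section $\mu_\ell=1-\sigma_\ell>1$ and $\lambda_\ell=1/\mu_\ell$. We orient the eigenbundles so that $\uq_\ell\ge0$.

\subsection{Every level of risk aversion}

The planner's objective is a polynomial of degree four and need not be concave. It can nevertheless be analyzed exactly under a condition on the skewness of the noise:
\begin{equation}\tag{S}\label{eq:S}
\nu^4-\nu^2\ \le\ \E[(\eta-1)^3]\ \le\ 2\nu^4 .
\end{equation}
This holds for every symmetric distribution with $\nu\le1$, and hence for every symmetric distribution with $\eta\ge0$.

\begin{thm}\label{thm:all}
Suppose $\bm D\ne-\bm I$, the instruments are eigenbundles, all $\uq_\ell>0$, and \eqref{eq:S} holds.
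\begin{enumerate}
\item[(a)] For every $a\ge0$, problem \eqref{eq:T} has a unique solution. Its shadow price $z(a)$ lies in $(\lambda_{\min},\lambda_{\max})$, and $x_\ell$ has the sign of $z(a)-\lambda_\ell$.
\item[(b)] Every policy with $\E[R]\ge0$ satisfies
\[
\nu\,\E[\dC]\le\sqrt{L_\sigma\Var[\dC]}.
\]
\item[(c)] For every $a\geq 0$, the optimal policy satisfies $a\nu^2\,\E[\dC]\le L_\sigma$. For large $a$ it is the policy of Theorem \ref{thm:small}, so equality holds in the limit.
\end{enumerate}
Conversely, for every noise distribution that violates \eqref{eq:S}, there is such a market in which (b) fails.
\end{thm}

The proofs for this section are in Appendix \ref{app:linear}. The main step discards taxes beyond the peak of each eigenbundle's Laffer curve. The remaining problem is strictly concave when written in terms of the revenue raised from each eigenbundle.

Parts (b) and (c) give the eigenvalue variance a meaning that does not depend on the planner's preferences. Over balanced reforms of all sizes, the supremum of the ratio of the mean gain to its standard deviation is exactly $\sqrt{L_\sigma}/\nu$.

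The status quo quantities excluded from Theorem \ref{thm:all}, such as those of symmetric markets, have a different leverage. Write $y_+=\max\{y,0\}$.

\begin{prop}\label{prop:degenerate}
Suppose the instruments are eigenbundles and \eqref{eq:S} holds. Let $Z=\{\ell:\uq_\ell=0\}$ and $\chi=\nu^2(1+\nu^2)^2/\Var[\eta^2]$. Then optimal policies exist and satisfy
\[
\lim_{a\to\infty}a\nu^2\,\E[\dC]=\min_{z\ge0}\Big\{\sum_{\ell\notin Z}(z\mu_\ell-1)^2+\chi\sum_{\ell\in Z}(1-2z\mu_\ell)_+^2\Big\}.
\]
\end{prop}

\subsection{The largest possible gain}

The next theorem concerns arbitrary random taxes. It therefore covers all instruments, all noise distributions, and all values of $a$.

\begin{thm}\label{thm:ratio}
Let $\bm\tau$ be a bounded random tax with $\E[R]\ge0$, and let $\kappa=\lambda_{\max}/\lambda_{\min}$. Then
\begin{equation}\label{eq:ratio}
\frac{\E[\dC]}{\CS^0}\ \le\ \frac{(\kappa-1)^2}{4\kappa}\ <\ \frac{N^2}{4(N+1)}.
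\end{equation}
If the goods are substitutes, meaning that $D_{ij}\ge0$ for all $i\ne j$, then
\begin{equation}\label{eq:eighth}
\frac{\E[\dC]}{\CS^0}\ \le\ \frac18 .
\end{equation}
All three bounds are sharp, even among deterministic balanced policies that keep every quantity positive. The first is attained in some market for every pair $0<\lambda_{\min}<\frac12<\lambda_{\max}<1$. The second is approached by markets of complements for every $N\ge2$. The third is approached for every $N\ge3$.
\end{thm}

The listed pairs are all that can occur when $\bm D\ne-\bm I$, since the $\mu_\ell$ exceed $1$ and have mean $2$. The upper bounds also hold in every pure equilibrium when quantities are constrained to be nonnegative, so driving firms out of the market does not overturn them.

\begin{example}
In the three-good market of complements in Section 4.1 of GGGTT, the extreme values of $\mu_\ell$ are $2\pm1/\sqrt2$. The first bound in \eqref{eq:ratio} is then $1/7$, for any status quo. The increase in surplus that they report, from $9.5$ to $10.8$, is close to this bound and exceeds what any linear market of substitutes allows.
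\end{example}

Among substitutes, the bound is approached by taxing monopolists, whose pass-through is $1/2$, and subsidizing a nearly competitive industry, whose pass-through is almost $1$. Complements allow more because a common tax on $N$ nearly perfect complements has pass-through close to $1/(N+1)$.

\section{Global Pigouvian policy: nonlinear demand}\label{sec:nonlinear}

Finally, we drop linearity and smallness together. Incidence now varies with the policy, so we look for a bound in terms of its range.

Let $T$ be a product of open intervals containing $\bm0$. Fix an equilibrium for each $\bm\tau\in T$ such that $\CS\ge0$ and the quantities $\bm q(\bm\tau)\ge\bm0$ are continuously differentiable in $\bm\tau$. Consider three conditions on $T$.
\begin{enumerate}
\item[(I)] There are constants $0<\lambda_-\le\lambda_+$ with $\lambda_-q_i\le-\partial\CS/\partial\tau_i\le\lambda_+q_i$ for all $i$.
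\item[(II)] The Jacobian $\partial\bm q/\partial\bm\tau$ satisfies $\bm y^\tr(\partial\bm q/\partial\bm\tau)\bm y\le0$ for all $\bm y$.
\item[(III)] Either its off-diagonal entries are nonnegative throughout $T$, or it is symmetric throughout $T$.
\end{enumerate}
Condition (I) bounds the consumer's loss per dollar of tax on each product. Condition (II) is the law of demand for equilibrium quantities. The first case of (III) says that a tax on one firm does not reduce the sales of another. Independent monopolies satisfy (II) and (III). So does logit competition, by the formulas in Example \ref{ex:logit} and the Cauchy--Schwarz inequality.

\begin{thm}\label{thm:nonlinear}
Let $\kappa=\lambda_+/\lambda_-$.
\begin{enumerate}
\item[(a)] Under (I)--(III), every random tax with values in a compact subset of $T$ and with $\E[R]\ge0$ satisfies $\E[\dC]\le(\kappa-1)\,\CS^0$.
\item[(b)] For every $\kappa>1$, the constant $\kappa-1$ is the best possible, even with two goods.
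\item[(c)] Under (I) alone there is no bound in terms of $\kappa$. For every $\kappa>1$ and even $N$, there is a market whose pass-through matrix is constant and diagonal, with entries $2$ and $2\kappa$, in which a balanced policy multiplies consumer surplus by a factor that grows exponentially in $N$.
\end{enumerate}
\end{thm}

Appendix \ref{app:nonlinear} gives the proof. In part (c), pass-through is the same at every cost vector, yet the analogue of each bound in \eqref{eq:ratio} fails for large $N$. Theorem \ref{thm:ratio} therefore has no extension to all demand systems.

\section{Conclusion}

For small reforms under any smooth demand, the dispersion of yields determines what a balanced policy can achieve. When the instruments are eigenbundles, this is the dispersion of the eigenvalues of the pricing system. With linear demand, the same statistic governs the trade-off between gain and risk for reforms of every size. The largest proportional gain depends instead on the extreme pass-throughs and on whether goods are substitutes. We have not characterized the optimal policy at finite risk aversion for product instruments or for nonlinear demand. In those cases our results are the bounds of Theorems \ref{thm:ratio} and \ref{thm:nonlinear}.

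\appendix

\section{Proofs for small reforms}\label{app:small}

\subsection{Proof of Theorem \ref{thm:small}}

Regard $\dC$ and $R$ as functions of $\bm x$. Since the noise is bounded, Proposition \ref{prop:first} gives, uniformly in its realization,
\[
\dC=O(\|\bm x\|),\qquad \frac{\partial\dC}{\partial x_\ell}=-\uw_\ell\eta_\ell+O(\|\bm x\|),\qquad
\frac{\partial R}{\partial x_\ell}=\uq_\ell\eta_\ell+O(\|\bm x\|),
\]
and all second derivatives are bounded. Put $e=\E[\dC]$, $v=\Var[\dC]$ and $g=\E[R]$. Let $\bm Q$ be the positive definite diagonal matrix with entries $\nu^2\uw_\ell^2$. We have
\[
\partial_k\partial_\ell v=2\Cov[\partial_k\dC,\partial_\ell\dC]+2\Cov[\dC,\partial_k\partial_\ell\dC],
\]
and both $v$ and $\nabla v$ vanish at $\bm0$. Therefore
\begin{gather*}
\nabla e=-\underline{\bm w}+O(\|\bm x\|),\qquad \nabla g=\underline{\bm q}+O(\|\bm x\|),\qquad \nabla^2v=2\bm Q+O(\|\bm x\|),\\
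\nabla v=2\bm Q\bm x+O(\|\bm x\|^2),\qquad v=\bm x^\tr\bm Q\bm x+O(\|\bm x\|^3).
\end{gather*}
For small $\varepsilon$ there are constants $A_1,A_2>0$ such that $|e|\le A_1\|\bm x\|$ and $v\ge A_2\|\bm x\|^2$ on the ball $\|\bm x\|\le\varepsilon$.

The feasible set is compact and contains $\bm0$, so a maximizer $\bm x$ exists and has $\W\ge0$. Hence every maximizer lies in the ball $\mathcal B_a$ of radius $2A_1/(aA_2)$. For large $a$, this ball is interior to the $\varepsilon$-ball and $\nabla g\ne\bm0$ on it. So there is a multiplier $z$ with
\[
\nabla e-\tfrac a2\nabla v+z\nabla g=\bm0 .
\]
The first two terms are bounded in $a$, and $\nabla g\to\underline{\bm q}\ne\bm0$, so $z$ is bounded. Dividing coordinate $\ell$ by $\uw_\ell$ gives
\begin{equation}\label{eq:smallfoc}
a\nu^2\uw_\ell x_\ell=z\mu_\ell-1+O(1/a).
\end{equation}
The constraint $g=0$ implies $\sum_\ell\mu_\ell\uw_\ell x_\ell=O(a^{-2})$. Combined with \eqref{eq:smallfoc}, this gives $\sum_\ell\mu_\ell(z\mu_\ell-1)=O(1/a)$, that is, $z=z_\infty+O(1/a)$. Consequently
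\[
a\nu^2e=\sum_\ell(1-z_\infty\mu_\ell)+O(1/a)=L+O(1/a).
\]
Finally, the Hessian of $\W+zg$ on $\mathcal B_a$ is $-a\bm Q+O(1)$. For large $a$ this function is strictly concave on $\mathcal B_a$, so its critical point $\bm x$ is its only maximizer there. Any other solution would lie in $\mathcal B_a$ and give the same value of $\W+zg$, and so equals $\bm x$. \qed

\subsection{Proof of Proposition \ref{prop:basis}}

(a) Write $\bm J\bm b^\ell=\sum_kM_{\ell k}\bm b^k$. Then $\uq_\ell=\sum_kM_{\ell k}\uw_k$, so $L$ is a rational function of $\underline{\bm w}\in\mathbb R^N$. The vector $\underline{\bm w}$ is an invertible linear function of $\bm q^0$. By hypothesis, $M_{\ell k}\ne0$ for some $k\ne\ell$. Let $\uw_\ell\to0$ with the other coordinates fixed and generic. Then $|\mu_\ell|\to\infty$ while the other yields stay bounded, so $L\to N-1$.

On the other hand, $L_\sigma$ is \eqref{eq:zL} evaluated at the positive numbers $1-\sigma_\ell$, so $L_\sigma<N-1$. The rational function $L-L_\sigma$ is thus not identically zero, and it vanishes only on a null set.

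(b) The matrix $\bm G=\bm I+\bm D$ is nonnegative and irreducible, and its largest eigenvalue is at most $1$. By the Perron--Frobenius theorem its spectral radius is at most $1$. So $\bm J^{-1}=\sum_{n\ge0}2^{-n-1}\bm G^n$ has positive entries. The yields $\mu_i=q_i^0/(\bm J^{-1}\bm q^0)_i$, and hence $L$, are therefore continuous on the nonzero nonnegative vectors $\bm q^0$. For positive $\bm q^0$ all yields are positive, so $L<N-1$. At the Perron vector of $\bm G$ we have $L=0$, and at a coordinate vector we have $L=N-1$. Apply the intermediate value theorem on the segment between them. \qed

\section{Proofs for linear demand}\label{app:linear}

The first-order conditions read $\bm p-\bm c-\bm\tau=\bm q$, and they are sufficient because profit is concave in own price. Since $\bm p=\bm\beta-\bm B\bm q$,
\[
\bm\tau=(\bm I+\bm B)(\bm q^0-\bm q),\qquad \CS=\tfrac12\bm q^\tr\bm B\bm q .
\]
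Every $\bm q$ is thus implemented by some tax, and every positive $\bm q^0$ is the status quo for some $\bm\beta$. The eigenvalues of $\bm B$ are $1/(\mu_\ell-1)$. In the coordinates $y_\ell=\dd{\bm q}{\bm u^\ell}/\sqrt{2(\mu_\ell-1)}$ we get
\begin{equation}\label{eq:y}
\CS=\sum_\ell y_\ell^2,\qquad R=\sum_\ell2\mu_\ell\,y_\ell\,(y_\ell^0-y_\ell).
\end{equation}
Let $C_\ell=(y_\ell^0)^2$, so that $\CS^0=\sum_\ell C_\ell$.

\subsection{Moments of an eigenbundle policy}

Define
\[
m=\E[\eta^2]=1+\nu^2,\qquad \gamma=\frac{\Cov[\eta,\eta^2]}{\nu^2}=2+\frac{\E[(\eta-1)^3]}{\nu^2},\qquad \omega=\Var[\eta^2-\gamma\eta].
\]
Condition \eqref{eq:S} is equivalent to $m\le\gamma\le2m$.

Suppose $\uq_\ell>0$, and rescale the target as $\xi_\ell=(1-\lambda_\ell)x_\ell/\uq_\ell$. Then $y_\ell=y_\ell^0(1-\xi_\ell\eta_\ell)$ and $2C_\ell\xi_\ell=\uw_\ell x_\ell$. Dropping the index $\ell$, put
\[
h=C\xi^2,\qquad r=2C\xi(1-m\xi),\qquad t=C\xi(2-\gamma\xi),\qquad e=C\xi(m\xi-2).
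\]
These quantities satisfy
\begin{equation}\label{eq:ident}
e=-r-mh,\qquad t=r+(2m-\gamma)h=-e-(\gamma-m)h .
\end{equation}
By \eqref{eq:y}, the eigenbundle contributes $C(\xi^2\eta^2-2\xi\eta)=-t\eta+h(\eta^2-\gamma\eta)$ to $\dC$, and the last two terms are uncorrelated. Independence across eigenbundles gives
\begin{equation}\label{eq:moments}
\E[\dC]=\sum_\ell e_\ell,\qquad \Var[\dC]=\sum_\ell(\nu^2t_\ell^2+\omega h_\ell^2),\qquad \E[R]=\sum_\ell\mu_\ell r_\ell .
\end{equation}
So $\W=\sum_\ell f_\ell$, where $f=e-\frac a2(\nu^2t^2+\omega h^2)$. By \eqref{eq:ident}, for every $z$,
\begin{equation}\label{eq:lag}
e_\ell+z\mu_\ell r_\ell=(z\mu_\ell-1)t_\ell-k_\ell(z)h_\ell,\qquad\text{where}\quad k_\ell(z)=(\gamma-m)+z\mu_\ell(2m-\gamma).
\end{equation}
These identities hold for any noise distribution. Under \eqref{eq:S}, $k_\ell(z)\ge0$ for all $z\ge0$.

\begin{lem}\label{lem:laffer}
Assume \eqref{eq:S}. For each $\xi>1/(2m)$ there is a $\xi'<1/(2m)$ at which $f$ and $r$ are both at least as large, and one of them is strictly larger.
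\end{lem}

\begin{proof}
We use \eqref{eq:ident} in three cases.

If $\xi\le1/m$, take $\xi'=1/m-\xi$. This preserves $r\ge0$ and strictly lowers $h$. So it strictly raises $e$ and weakly lowers $|t|=r+(2m-\gamma)h$.

If $1/m<\xi\le2/m$, then $r<0$ and $f\le e\le0$. Take $\xi'=0$.

If $\xi>2/m$, take $\xi'=2/m-\xi$. This preserves $e>0$ and strictly lowers $h$. So it strictly raises $r$ and weakly lowers $|t|=e+(\gamma-m)h$.
\end{proof}

On $\xi\le1/(2m)$, the map $\xi\mapsto r$ is an increasing bijection onto $r\le C/(2m)$. We may therefore take $r$ as the choice variable.

\begin{lem}\label{lem:concave}
Assume \eqref{eq:S}. On this range, $f$ is a strictly concave function of $r$, with derivative $-1$ at $r=0$.
\end{lem}

\begin{proof}
The function $\xi(r)$ is the inverse of an increasing, strictly concave function, so it is strictly convex. Hence $h=(C\xi-r/2)/m$ is strictly convex in $r$. It follows that $e=-r-mh$ is strictly concave and, since $h\ge0$, that $h^2$ is convex.

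It remains to show that $t^2$ is convex. With $\alpha=\gamma/(2m)\in[0,1]$ we have $t=\alpha r+2(1-\alpha)C\xi$, and so
\[
t^2=\alpha^2r^2+4\alpha(1-\alpha)C\,r\xi+4(1-\alpha)^2C\,h .
\]
The first and last terms are convex. For the middle one,
\[
\frac{d(r\xi)}{dr}=\xi+\frac{\xi(1-m\xi)}{1-2m\xi},\qquad
\frac{d}{d\xi}\,\frac{\xi(1-m\xi)}{1-2m\xi}=\frac{(1-m\xi)^2+m^2\xi^2}{(1-2m\xi)^2}>0 ,
\]
so $r\xi$ is convex as well. Finally, $h$ and $t^2$ are $O(r^2)$ near zero, which gives the derivative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\emph{Part (a).} Consider maximizing $\sum_\ell f_\ell(r_\ell)$ subject to $r_\ell\le C_\ell/(2m)$ and $\sum_\ell\mu_\ell r_\ell\ge0$. The feasible set is compact and convex, with nonempty interior. By Lemma \ref{lem:concave} there is a unique solution $\bm r^*$. By the Kuhn--Tucker theorem there is a multiplier $z\ge0$, satisfying complementary slackness, such that each $r_\ell^*$ maximizes $f_\ell(r)+z\mu_\ell r$ over $r\le C_\ell/(2m)$.

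This last function is strictly concave, with derivative $z\mu_\ell-1$ at zero. So $r_\ell^*$, and with it $x_\ell$, has the sign of $z-\lambda_\ell$. The $\lambda_\ell$ are not all equal, so feasibility forces $z>\lambda_{\min}$. In particular $z>0$ and the budget binds, which in turn forces $z<\lambda_{\max}$.

Now take any policy with $\E[R]\ge0$ and some $\xi_\ell>1/(2m)$. Applying Lemma \ref{lem:laffer} to all such coordinates gives a feasible point of the problem above. That point either has a strictly larger objective, or has a weakly larger objective and a slack budget, in which case it is not $\bm r^*$. Either way, the original policy is strictly worse than $\bm r^*$. So $\bm r^*$ gives the unique solution of \eqref{eq:T}.

\medskip
\emph{Part (b).} Sum \eqref{eq:lag} at $z=z_\infty>0$, and use the Cauchy--Schwarz inequality, \eqref{eq:zL} and \eqref{eq:moments}:
\[
\E[\dC]\le\E[\dC]+z_\infty\E[R]\le\sum_\ell(z_\infty\mu_\ell-1)t_\ell\le\sqrt{L_\sigma}\,\|\bm t\|\le\frac1\nu\sqrt{L_\sigma\Var[\dC]}.
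\]

\medskip
\emph{Part (c).} Let $z=z(a)$, and let primes denote derivatives in $\xi$. At $\xi=1/(2m)$ we have $r'=0$, $h'>0$ and $tt'\ge0$, so $(f+z\mu r)'<0$. The optimal $\xi$ is therefore strictly below $1/(2m)\le1/\gamma$. By \eqref{eq:lag}, its first-order condition is
\[
(z\mu-1-a\nu^2t)\,t'=(k(z)+a\omega h)\,h'.
\]
Here $t'=2C(1-\gamma\xi)>0$, and $th'/t'=h(2-\gamma\xi)/(1-\gamma\xi)\ge h$. Multiplying the condition by $t/t'$ thus gives
\[
(z\mu-1)t-k(z)h\ \ge\ a(\nu^2t^2+\omega h^2).
\]
Summing over $\ell$ and using $\E[R]=0$, we get $\E[\dC]\ge a\Var[\dC]\geq0$. By part (b),
\[
a\nu^2\,(\E[\dC])^2\le L_\sigma\,a\Var[\dC]\le L_\sigma\,\E[\dC],
\]
which proves $a\nu^2\E[\dC]\le L_\sigma$.

It follows that $\Var[\dC]=O(a^{-2})$, so $t_\ell=O(1/a)$. Since $\xi_\ell\le1/\gamma$, we have $|t_\ell|\ge C_\ell|\xi_\ell|$, and hence $\bm x=O(1/a)$. For large $a$ the optimum therefore lies in the $\varepsilon$-ball and is the policy of Theorem \ref{thm:small}.

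\medskip
\emph{The converse.} Let $t_\ell^\circ=(z_\infty\mu_\ell-1)/(a\nu^2)$. For any noise distribution and any balanced policy, completing the square in \eqref{eq:moments} and \eqref{eq:lag} gives
\[
\W=\frac{L_\sigma}{2a\nu^2}-\sum_\ell\Big[\frac{a\nu^2}2(t_\ell-t_\ell^\circ)^2+k_\ell(z_\infty)h_\ell+\frac{a\omega}2h_\ell^2\Big].
\]
The policy of Theorem \ref{thm:small} has $2C_\ell\xi_\ell=t_\ell^\circ+O(a^{-2})$. Thus $t_\ell=t_\ell^\circ+O(a^{-2})$ and $h_\ell=(t_\ell^\circ)^2/(4C_\ell)+O(a^{-3})$, so that
\begin{equation}\label{eq:second}
\W=\frac{L_\sigma}{2a\nu^2}-\frac1{4a^2\nu^4}\sum_\ell\frac{k_\ell(z_\infty)(z_\infty\mu_\ell-1)^2}{C_\ell}+O(a^{-3}).
\end{equation}
The inequality in (b) would imply $\W\le\max_s(\sqrt{L_\sigma}\,s/\nu-as^2/2)=L_\sigma/(2a\nu^2)$. It is therefore enough to find a market in which the sum in \eqref{eq:second} is negative.

Let $D_{ij}=-1/2$ for distinct $i,j\le n$, and let all other off-diagonal entries be zero. Then $3/2$ and $(n+3)/2$ are among the $\mu_\ell$, and $\var[\bm\sigma]=n(n-1)/(4N)$.
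\begin{itemize}
\item If $\gamma<m$, take $N=n$ and $\mu_j=3/2$. Then $z_\infty\mu_j\to0$ as $n\to\infty$.
\item If $\gamma>2m$, take $N=n^2$ and $\mu_j=(n+3)/2$. Then $z_\infty\mu_j\to\infty$.
\end{itemize}
In both cases $k_j(z_\infty)<0$ and $z_\infty\mu_j\ne1$ for large $n$. Choose positive coordinates $\uq_\ell$ with $\uq_j$ so small that term $j$ dominates the sum. Perturb them so that no entry of $\bm q^0=\sum_\ell\uq_\ell\bm u^\ell$ is zero, and let $\bm S$ be the diagonal matrix of the signs of these entries. The market with spillovers $\bm S\bm D\bm S$, eigenbundles $\bm S\bm u^\ell$ and quantities $\bm S\bm q^0$ has a positive status quo and the same $\mu_\ell$ and $C_\ell$. \qed

\subsection{Proof of Proposition \ref{prop:degenerate}}

Note that $\Var[\eta^2]=\gamma^2\nu^2+\omega>0$. For $\ell\in Z$ we have $y_\ell=\zeta_\ell\eta_\ell$, where $\zeta_\ell$ is a nonzero constant times $x_\ell$. Put $r_\ell=-2m\zeta_\ell^2\le0$. By \eqref{eq:y}, this eigenbundle contributes $\mu_\ell r_\ell$ to $\E[R]$ and $-r_\ell/2$ to $\E[\dC]$. Its contribution to $\W$ is the strictly concave function $f_\ell=-r_\ell/2-a\nu^2r_\ell^2/(8\chi)$.

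Some $\ell$ lies outside $Z$, so the argument for Theorem \ref{thm:all}(a) again gives a unique optimal $\bm r$. The budget binds, since a zero multiplier would make every $r_\ell$ negative.

Set $\bm s=a\nu^2\bm r$. As $a\to\infty$, the concave function $a\nu^2\W$ converges, uniformly on compact subsets of the cone $\{\sum_\ell\mu_\ell s_\ell\ge0,\ s_\ell\le0\text{ for }\ell\in Z\}$, to
\[
F(\bm s)=-\sum_{\ell\notin Z}\Big(s_\ell+\frac{s_\ell^2}2\Big)-\sum_{\ell\in Z}\Big(\frac{s_\ell}2+\frac{s_\ell^2}{8\chi}\Big).
\]
In the same sense, $a\nu^2\E[\dC]$ converges to the linear part of $F$. The function $F$ has a unique maximizer $\bm s^*$ on the cone. By concavity and local uniform convergence, the optimal $\bm s$ converges to $\bm s^*$. Optimality along the ray through $\bm s^*$ shows that the linear part of $F$ at $\bm s^*$ equals $2F(\bm s^*)$. By Lagrangian duality, $2F(\bm s^*)$ is the minimum in the statement. \qed

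\subsection{Proof of Theorem \ref{thm:ratio}}

\emph{Upper bounds.} Let $z>\lambda_{\max}/2$. Maximizing over each $y_\ell$ in \eqref{eq:y} shows that every tax profile satisfies
\begin{equation}\label{eq:dual}
\CS+zR\ \le\ \sum_\ell\frac{z^2}{\lambda_\ell(2z-\lambda_\ell)}\,C_\ell .
\end{equation}
The right side therefore bounds $\E[\CS]$ whenever $\E[R]\ge0$.

Take $2z=\lambda_{\min}+\lambda_{\max}$. Then $\lambda_\ell(2z-\lambda_\ell)\ge\lambda_{\min}\lambda_{\max}$ for all $\ell$, so $\E[\CS]/\CS^0\le(\kappa+1)^2/(4\kappa)$. This is the first inequality in \eqref{eq:ratio}. The positive numbers $\mu_\ell-1$ sum to $N$, so $\kappa<N+1$. This gives the second.

For substitutes, take $z=3/4$. The coefficient of $C_\ell$ in \eqref{eq:dual} becomes
\[
\frac98\cdot\frac{\mu_\ell^2}{3\mu_\ell-2}=\frac98-\frac98\cdot\frac{(\mu_\ell-1)(2-\mu_\ell)}{3\mu_\ell-2}.
\]
Recall that $C_\ell=\uq_\ell^2/(2(\mu_\ell-1))$, and that $\bm G=\bm I+\bm D$ has eigenvalues $2-\mu_\ell$. Hence
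\[
\CS+\tfrac34R\ \le\ \tfrac98\,\CS^0-\tfrac9{16}\,(\bm q^0)^\tr\bm G(4\bm I-3\bm G)^{-1}\bm q^0 .
\]
The matrix $\bm G$ is entrywise nonnegative, so its spectral radius is its largest eigenvalue, which is below $1$. Thus $\bm G(4\bm I-3\bm G)^{-1}=\frac14\sum_{n\ge0}(3/4)^n\bm G^{n+1}$ is entrywise nonnegative. Since $\bm q^0$ is positive, \eqref{eq:eighth} follows.

\medskip
\emph{Sharpness.} Let $\bm u,\bm u'$ be orthonormal eigenvectors of $\bm I-\bm D$ with eigenvalues $\mu<\mu'$, and let $\bar\mu=(\mu+\mu')/2$. Choose the status quo and the post-tax quantities as
\[
\bm q^0=\sqrt{\mu(\mu-1)}\,\bm u+\sqrt{\mu'(\mu'-1)}\,\bm u',\qquad
\bm q=\bar\mu\Big(\sqrt{1-1/\mu}\;\bm u+\sqrt{1-1/\mu'}\;\bm u'\Big).
\]
By \eqref{eq:y}, $R=0$ and $\dC/\CS^0=(\mu'-\mu)^2/(4\mu\mu')$. It remains to choose markets in which both vectors are positive.

For the first bound, let $N$ be a large power of $2$, and use the normalized columns of a Sylvester--Hadamard matrix as eigenvectors. Assign $\mu'=1/\lambda_{\min}$ to the positive constant column $\bm u'$, assign $\mu=1/\lambda_{\max}$ to another column $\bm u$, and assign $(2N-\mu-\mu')/(N-2)$ to the rest. This last number lies between $\mu$ and $\mu'$ for large $N$. All eigenvector entries are $\pm N^{-1/2}$ and the eigenvalues have mean $2$, so $D_{ii}=-1$. In both $\bm q^0$ and $\bm q$ the coefficient of $\bm u'$ exceeds that of $\bm u$, so both are positive.

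For the second bound, let $D_{ij}=-\rho$ for all $i\ne j$. Take $\bm u'$ positive and constant, and $\bm u$ orthogonal to it. Then $\mu'=2+(N-1)\rho$ and $\mu=2-\rho$. As $\rho\uparrow1$ the coefficients of $\bm u$ vanish, so both vectors become positive, and the gain tends to $N^2/(4(N+1))$.

For the third bound, let $D_{12}=D_{21}=\rho$, with all other off-diagonal entries zero. Take $\bm u\propto(1,1,0,\dots,0)$ and $\bm u'\propto(0,0,1,\dots,1)$. Then $\mu=2-\rho$ and $\mu'=2$, both vectors are positive, and the gain tends to $1/8$ as $\rho\uparrow1$. \qed

\subsection{Nonnegative quantities}

Suppose the consumer must choose $\bm q\ge\bm0$, and keep the interior status quo. Her optimality conditions give $\CS=\frac12\bm q^\tr\bm B\bm q$, and $p_i=\beta_i-(\bm B\bm q)_i$ whenever $q_i>0$. They also imply that, if $p_i$ rises by $\delta>0$, the change $\bm\Delta$ in demand satisfies $\bm\Delta^\tr\bm B\bm\Delta\le-\delta\Delta_i$. Since $(\bm B^{-1})_{ii}=1$, the Cauchy--Schwarz inequality gives $\Delta_i^2\le\bm\Delta^\tr\bm B\bm\Delta$. Hence $\Delta_i\ge-\delta$.

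In a pure equilibrium, a firm with $q_i>0$ has a margin $M_i=p_i-c_i-\tau_i\ge0$, and $(M_i+\delta)(q_i-\delta)\le M_iq_i$ for all $\delta>0$. So $M_i\ge q_i$, and therefore $R\le\bm q^\tr(\bm I+\bm B)(\bm q^0-\bm q)$. Thus \eqref{eq:y} holds with its second equality replaced by ``$\le$''. This suffices for \eqref{eq:dual}, and so for all three upper bounds.

\section{Proof of Theorem \ref{thm:nonlinear}}\label{app:nonlinear}

\emph{Part (a).} Split $\bm\tau\in T$ into its positive and negative parts, $\bm\tau=\bm\tau^+-\bm\tau^-$. We introduce the taxes first and the subsidies second, along a path that stays in $T$. Define
\[
I_+=\int_0^1\dd{\bm\tau^+}{\bm q(s\bm\tau^+)}\,ds,\qquad
I_-=\int_0^1\dd{\bm\tau^-}{\bm q(\bm\tau^+-s\bm\tau^-)}\,ds .
\]
We claim that $I_+-I_-\ge R(\bm\tau)$.

By (II), the first integrand is nonincreasing in $s$ and the second is nondecreasing. So $I_+\ge\dd{\bm\tau^+}{\bm q(\bm\tau^+)}$ and $I_-\le\dd{\bm\tau^-}{\bm q(\bm\tau)}$. In the first case of (III), $q_i(\bm\tau^+)\ge q_i(\bm\tau)$ whenever $\tau_i>0$, and the claim follows. In the second case, line integrals of $\bm q$ in $T$ do not depend on the path. Then $I_+-I_-=\int_0^1\dd{\bm\tau}{\bm q(s\bm\tau)}\,ds$, which is at least $R(\bm\tau)$ by (II).

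Integrating (I) along the two segments gives
\[
\CS^0-\CS(\bm\tau^+)\ge\lambda_-I_+,\qquad \CS(\bm\tau)-\CS(\bm\tau^+)\le\lambda_+I_- .
\]
Using the claim and $\CS(\bm\tau^+)\ge0$, we obtain
\[
\CS(\bm\tau)+\lambda_+R(\bm\tau)\le\CS(\bm\tau^+)+\lambda_+I_+\le\CS(\bm\tau^+)+\kappa\big(\CS^0-\CS(\bm\tau^+)\big)\le\kappa\,\CS^0 .
\]
Taking expectations proves (a).

\medskip
\emph{Part (b).} Take two independent monopolies with demands proportional to $(c_i+d_i-p_i)_+^{n_i}$, where $n_i=\lambda_i/(1-\lambda_i)$ and $0<\lambda_i<1$. Scale the demands so that $q_i^0=1$. For $\tau_i<d_i$, firm $i$ has constant pass-through $\lambda_i$, and
\[
q_i=(1-\tau_i/d_i)^{n_i},\qquad \CS=\sum_i\lambda_i(1-\lambda_i)(d_i-\tau_i)\,q_i .
\]
Let $(\lambda_1,\lambda_2)=(\varepsilon,\kappa\varepsilon)$ and $(d_1,d_2)=(1,\delta)$, with $0<\delta<1$. Conditions (I)--(III) hold with $\lambda_+/\lambda_-=\kappa$.

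Set $\tau_1=1-\delta$ and $\tau_2=-s$, where $s\in(0,1)$ solves the budget equation
\[
s(1+s/\delta)^{n_2}=(1-\delta)\delta^{n_1}.
\]
As $\varepsilon\to0$, both quantities tend to $1$ and $s\to1-\delta$. Hence $\CS/\CS^0\to(\delta+\kappa)/(1+\kappa\delta)$, which tends to $\kappa$ as $\delta\to0$.

\medskip
\emph{Part (c).} Let $\theta_i>0$ and $\Theta=\sum_i\theta_i$, and take the concave Cobb--Douglas utility $\mathcal V(\bm q)=\prod_iq_i^{\theta_i/(1+\Theta)}$. Consumer surplus is proportional to $\prod_ip_i^{-\theta_i}$, and $q_i=\theta_i\CS/p_i$. Let $c_i=1$. For $\tau_i>-1$, firm $i$'s unique best response to any rival prices is $p_i=\lambda_i(1+\tau_i)$, where $\lambda_i=1+1/\theta_i$. So the pass-through matrix is constant and diagonal, and $-\partial\CS/\partial\tau_i=\lambda_iq_i$.

Let $z$ and $g$ be the harmonic and geometric means of the $\lambda_i$, with weights $\theta_i/\Theta$. The policy $1+\tau_i=z/\lambda_i$ gives
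\[
R=\CS\sum_i\theta_i\Big(\frac1{\lambda_i}-\frac1z\Big)=0,\qquad
\frac{\CS}{\CS^0}=\prod_i\Big(\frac{\lambda_i}z\Big)^{\theta_i}=\Big(\frac gz\Big)^{\Theta}.
\]
Give half of the goods $\lambda_i=2$ and the other half $\lambda_i=2\kappa$. Then $g/z>1$ does not depend on $N$, while $\Theta\ge N/2$. \qed

\end{document}
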